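# Spin duality by counting: a short proof of Wenzl's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl proved that the commutant of $U_q\mathfrak{so}_N$ on the $n$-th tensor power of the spinor representation is a quotient of the nonstandard quantum group $U'_v\mathfrak{so}_n$, or of its extension $U'_v\mathfrak o_n$, and he described the quotient. We give an elementary proof. We write down as many explicit elements as the dimension of the commutant and show that they are triangular with respect to suitable matrix entries. This also gives a basis of the commutant, and it proves surjectivity at roots of unity before passing to the fusion category.

## 1. The theorem

### Setting

Fix $N\ge3$, $n\ge2$ and $q\in\mathbb C^\times$. Put $k=\lfloor N/2\rfloor$, $r=\lfloor n/2\rfloor$ and

$$(v,c)=\begin{cases}\bigl(-q^2,\ 1/(q+q^{-1})\bigr)&N\text{ odd},\\ (-q,\ 0)&N\text{ even},\end{cases}\qquad [m]=\frac{v^m-v^{-m}}{v-v^{-1}}.$$

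Such fractions are read by continuity at $v=\pm1$. We assume throughout that

$$q^2\ne-1\text{ and }[k]!\ne0\quad(N\text{ odd}),\qquad\quad [N-1]!\neq0\quad(N\text{ even}).\tag{H}$$

This holds if $q$ is not a root of unity, and if $q=1$. It also holds in Wenzl's fusion setting, where $q$ has order $4\ell$ ($N$ odd) or $2\ell$ ($N$ even) with $\ell\ge N$.

Let $U=U_q\mathfrak{so}_N$, normalized as in [Ja], with $\Delta e_j=e_j\otimes1+K_j\otimes e_j$ and $\Delta f_j=f_j\otimes K_j^{-1}+1\otimes f_j$. At roots of unity we use Lusztig's divided power form.

The spinor module $S$ has basis $s\in\{0,1\}^k$, where $s$ has weight $(\frac12-s_1,\dots,\frac12-s_k)$. The action is as follows.

- For $j<k$, $e_j$ changes $(s_j,s_{j+1})=(1,0)$ to $(0,1)$ and kills the other basis vectors.
- For $N$ odd, $e_k$ changes $s_k=1$ to $0$ and kills the other basis vectors.
- For $N$ even, $e_k=te_{k-1}t$, where $t$ flips $s_k$.
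- Each $f_j$ acts on $S$ as the transpose of $e_j$.

For $N$ even, $t^{\otimes n}$ makes $S^{\otimes n}$ a module over $U\rtimes\mathbb Z/2$. In this case $S=S_+\oplus S_-$ according to the parity of $\sum s_j$, and we let $F_i\in\operatorname{End}_U(S^{\otimes n})$ act by $\pm1$ on $S_\pm$ in the $i$-th factor.

The basis vectors of $S^{\otimes n}$ are the $k\times n$ matrices $x$ of zeros and ones, with one column for each tensor factor. Let $h_{j,i}$ exchange the entries $x_{j,i}$ and $x_{j,i+1}$ if they differ, and kill $x$ otherwise. Let $D_{j,i}\,x=v^{x_{j,i}-x_{j,i+1}}x$. Wenzl's operators [W, §§3.3–3.4] are

$$C_i=\sum_{j=1}^k D_{1,i}\cdots D_{j-1,i}\,h_{j,i}\;+\;c\,D_{1,i}\cdots D_{k,i}\qquad(1\le i<n).\tag1$$

His generators of $U$ differ from ours by scalars and factors $K_j^{\pm1/2}$, which does not affect the commutant.

The algebra $U'_v\mathfrak{so}_n$ has generators $B_1,\dots,B_{n-1}$. Its relations are $B_iB_j=B_jB_i$ for $|i-j|>1$ and $\rho(B_i,B_{i\pm1})=0$, where

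$$\rho(X,Y)=X^2Y-[2]XYX+YX^2-Y.$$

The algebra $U'_v\mathfrak o_n$ has a further generator $F$, with $F^2=1$, which anticommutes with $B_1$ and commutes with the other $B_i$.

### Statement

**Theorem A.** *Under* (H), *the assignments $B_i\mapsto C_i$ and $F\mapsto F_1$ define surjective homomorphisms*

- (a) $U'_{-q^2}\mathfrak{so}_n\to\operatorname{End}_U(S^{\otimes n})$ *for $N$ odd;*
- (b) $U'_{-q}\mathfrak{so}_n\to\operatorname{End}_{U\rtimes\mathbb Z/2}(S^{\otimes n})$ *for $N$ even;*
- (c) $U'_{-q}\mathfrak o_n\to\operatorname{End}_U(S^{\otimes n})$ *for $N$ even.*

*In* (b) *and* (c) *one may replace $U'_{-q}$ by $U'_q$ if one replaces $C_i$ by $C_i'=(F_iF_{i+1})^iC_i$. In particular, each commutant is generated by operators on two adjacent factors. The same statements hold in the fusion categories.*

For $j\in\mathbb Z$ put

$$\theta_j=(-1)^j\,\frac{q^{2j+1}-q^{-2j-1}}{q^2-q^{-2}}\quad(N\text{ odd}),\qquad\quad\theta_j=[j]\quad(N\text{ even}).$$

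**Theorem B.** *Suppose $q$ is not a root of unity. Then the three images are semisimple, and their simple modules are exactly the following.*

- (a) *The nonclassical modules of highest weight $\mu$, with $\mu_1\le N/2$, on which every $B_i$ has its eigenvalues in $\{\theta_0,\dots,\theta_k\}$.*
- (b) *The classical modules of highest weight $\mu\in\mathbb Z^r$ with $|\mu_1|\le N/2$. This holds for both $U'_{-q}$ and $U'_q$.*
- (c) *The simple modules whose restrictions are sums of modules from* (b). *As $U'_q\mathfrak o_n$-modules, they specialize at $q=1$ bijectively to the irreducible $O(n)$-modules whose Young diagrams $\mu$ satisfy $\mu_1\le N/2$.*

These two theorems contain Wenzl's first and second fundamental theorems and their fusion version [W, Theorems 5.2, 5.3, 5.9]. The eigenvalue list printed in [W, Theorem 5.3(a)] is $(-1)^k$ times ours; it belongs to the equally valid assignment $B_i\mapsto(-1)^kC_i$. The group $O(N)$ printed in part (c) there should read $O(n)$.

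### Previous work, and what is new

Wenzl checks the relations by computing in Hayashi's $q$-Clifford algebra. He proves generation by a double induction on $n$ and the rank, using a form of Jones's basic construction and his earlier paper [W1]. He identifies the image using the classification of simple $U'_v\mathfrak{so}_n$-modules and their branching rules. He then reruns the argument for fusion categories.

Aboumrad [Ab] gave another treatment for even $N$, through quantum skew Howe duality of type A and joint highest weight vectors. McNamara and Savage [MS] proved a related fullness theorem for a diagram category. For odd $N$, Bodish, Elias and Rose [BER1, BER2] build on Wenzl's surjection and determine its kernel over $\mathbb C(q)$.

The new step here is Lemma 4, which reduces surjectivity to counting Dyck paths. We need no Clifford algebra, basic construction, Howe duality or branching rule for $U'_v\mathfrak{so}_n$, and one argument covers every $q$ satisfying (H). To my knowledge, two by-products are also new: the bases in Section 4, and surjectivity onto the full, possibly nonsemisimple, commutant at roots of unity.

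Several ideas are borrowed. For $N=3$ our monomials have the shape of Jones's normal form [Jo]. Lemma 4 is in the spirit of leading-word arguments for quantum shuffles [Le]. Fans of Dyck paths are known to count spin invariants (see [PPSS]), and our encoding of them is Stanley's transfer map [St]. The recursion (2) below expresses the coideal property of $U'_v\mathfrak{so}_n$ [No], which is also used in [Ab].

### Quoted facts

Besides the standard representation theory of $O(n)$, we use two facts.

**(F1)** Let $w_\lambda$ be the number of $n$-step walks from $0$ to $\lambda$ through dominant weights of $\mathfrak{so}_N$, with steps $(\pm\frac12,\dots,\pm\frac12)$. If $q=1$ or $q$ is not a root of unity, then $S^{\otimes n}\cong\bigoplus V_\lambda^{\oplus w_\lambda}$, by complete reducibility [Ja] and the rule for tensoring with a minuscule module. Hence

$$\dim\operatorname{End}_U(S^{\otimes n})=\sum_\lambda w_\lambda^2 .$$

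This formula also holds at roots of unity, because $S^{\otimes n}$ is a tilting module with Weyl multiplicities $w_\lambda$ (see [AP, §3] and [Lu, Ch. 27]).

The second fact supplies the labels in Theorem B. It is not used for Theorem A.

**(F2)** [IK] Let $n\ge3$ and let $v$ not be a root of unity. Every finite-dimensional simple $U'_v\mathfrak{so}_n$-module is of one of two kinds.

- *Classical.* There is one for each dominant weight $\mu$ of $\mathfrak{so}_n$. On it, $B_1$ has the eigenvalue $[\mu_1]$.
- *Nonclassical.* There are $2^{n-1}$ for each $\mu_1\ge\dots\ge\mu_r>0$ in $\frac12+\mathbb Z$, obtained from one another by changing the signs of the generators. On each, $B_1$ has an eigenvalue $\pm\sqrt{-1}\,(v^{\mu_1}+v^{-\mu_1})/(v-v^{-1})$.

The eigenvalues and the effect of sign changes can be read from formulas (9), (14) and (15) of [IK]. For $n=2$ the same names denote the one-dimensional modules with these eigenvalues.

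## 2. Three local computations

**Lemma 1.** *The $C_i$ commute with $U$ and, for $N$ even, with $t^{\otimes n}$.*

*Proof.* We may take $n=2$ and drop the index $i$. We may also take $q$ generic, since commutation with divided powers then follows by specialization.

Let ${\uparrow},{\downarrow}$ be the standard basis of the two-dimensional $U_p\mathfrak{sl}_2$-module. The vector $\xi={\uparrow\downarrow}-p\,{\downarrow\uparrow}$ is invariant, and so is the covector $\xi^*$ with the same coordinates.

Let $j<k$. The subalgebra generated by $e_j,f_j,K_j^{\pm1}$ is $U_p\mathfrak{sl}_2$ with $p=-v$. It acts only on rows $j,j+1$ and commutes with $D_jD_{j+1}$. By (1), it suffices to show that it commutes with $H=h_j+D_jh_{j+1}$.

A column of these two rows is ${\uparrow}=01$, ${\downarrow}=10$, or one of the invariant vectors $\circ=00$, $\bullet=11$. If exactly one of the two columns is an arrow, $H$ exchanges the columns, and this is a module map. On the span of the remaining basis vectors,

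$$H=\xi\eta^*+\eta\xi^*,\qquad\text{where }\eta={\bullet\circ}+v^{-1}{\circ\bullet}.$$

This is also a module map.

Now let $j=k$. For $N$ odd take $p=q$, ${\uparrow}=0$ and ${\downarrow}=1$. Since $c(v^{\pm1}-1)=-q^{\pm1}$, we have $h_k+cD_k=c-q^{-1}\xi\xi^*$, which is a module map. For $N$ even, $t\otimes t$ commutes with $h_k$, and $D_k$ does not occur in (1). So $C$ commutes with $t\otimes t$, and therefore with the generators of index $k$. ∎

Let $\bar C_i$ be the operator (1) formed from rows $2,\dots,k$. With no rows, it is the scalar $c$. Then

$$C_i=h_{1,i}+D_{1,i}\bar C_i.\tag2$$

**Lemma 2.** *The assignments in Theorem A define homomorphisms.*

*Proof.* Distant $C_i$ commute because they act on different factors. We prove $\rho(C_i,C_{i\pm1})=0$ by adding one row at a time. With no rows, $\rho(c,c)=c\bigl((2-[2])c^2-1\bigr)=0$.

Put $X=C_i$, $Y=C_{i\pm1}$, $A=\bar C_i$ and $B=\bar C_{i\pm1}$. Split the space by the number of ones in the three relevant entries of the first row. If this number is $0$ or $3$, then $(X,Y)=(A,B)$. Otherwise (2) gives, with $u=v$ or $u=v^{-1}$,

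$$X=\begin{pmatrix}uA&1&0\\1&u^{-1}A&0\\0&0&A\end{pmatrix},\qquad Y=\begin{pmatrix}B&0&0\\0&uB&1\\0&1&u^{-1}B\end{pmatrix}.$$

Multiplying out,

$$X^2Y=\begin{pmatrix}u^2A^2B+B&u[2]AB&[2]A\\ {[2]}AB&u^{-1}A^2B+uB&u^{-2}A^2+1\\0&A^2&u^{-1}A^2B\end{pmatrix},$$

$$XYX=\begin{pmatrix}u^2ABA+uB&uAB+BA&A\\uBA+AB&u^{-1}ABA+B&u^{-1}A^2\\A&u^{-1}A^2&u^{-1}ABA\end{pmatrix}.$$

The matrix $YX^2$ is the transpose of $X^2Y$ with all products reversed. Hence $\rho(X,Y)=\operatorname{diag}(u^2,u^{-1},u^{-1})\,\rho(A,B)=0$.

For $N$ even, $C_i$ anticommutes with $F_i$ and $F_{i+1}$ and commutes with the other $F_j$. This gives the relations for $F$. It also shows that $F_iF_{i+1}$ anticommutes with $C_{i\pm1}$ and commutes with all other $C_j$. So passing to the $C_i'$ changes only the sign of the term $[2]XYX$ in the relations. ∎

**Lemma 3.** *On the span of the matrices whose columns $i$ and $i+1$ differ in exactly $d$ rows, every eigenvalue of $C_i$ is some $\theta_j$ with $|j|\le d$ and $j\equiv d\pmod 2$. For $N$ even, $F_iF_{i+1}$ is a polynomial in $C_i^2$.*

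*Proof.* Add one row at a time, starting from $c=\theta_0$. By (2), a row with equal entries changes nothing. A row with unequal entries replaces an eigenvalue $\theta_j$ by the eigenvalues of

$$\begin{pmatrix}v\theta_j&1\\1&v^{-1}\theta_j\end{pmatrix},$$

as one sees by making $\bar C_i$ triangular. This matrix has trace $[2]\theta_j=\theta_{j+1}+\theta_{j-1}$ and determinant $\theta_j^2-1=\theta_{j+1}\theta_{j-1}$. So its eigenvalues are $\theta_{j\pm1}$.

Let $N$ be even. Then $F_iF_{i+1}=(-1)^d$. If $|j|,|j'|\le k$ and $j-j'$ is odd, then $[j]^2-[j']^2=[j+j'][j-j']\ne0$ by (H). Thus $C_i^2$ has disjoint spectra on the two eigenspaces of $F_iF_{i+1}$, and the projections onto them are polynomials in $C_i^2$. ∎

## 3. Triangularity

Call the ones in a matrix *particles*, and call the space between columns $i$ and $i+1$ *gap $i$*. By (1), a matrix entry $\langle y|w|x\rangle$ of a word $w$ in the $C_i$ is a weighted sum over *histories* leading from $x$ to $y$. In a history, each letter $C_i$ either moves one particle across gap $i$ into an empty place in its row, or moves nothing.

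An *arc* is a pair $(a,b)$ with $1\le a<b\le n$. It *crosses* gap $i$ if $a\le i<b$. Order arcs by inclusion of the intervals $[a,b]$. An antichain is then a set of arcs $(a_1,b_1),(a_2,b_2),\dots$ with $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$.

For a multiset $M$ of arcs, let $m(a,i)$ be the number of its arcs that start at $a$ and cross gap $i$. These numbers determine $M$. Define

$$C_M=R_1R_2\cdots R_{n-1},\qquad R_a=C_{n-1}^{m(a,n-1)}\cdots C_{a+1}^{m(a,a+1)}C_a^{m(a,a)}.$$

We call $R_a$ *sweep $a$*. The sweeps act in the order $n-1,\dots,1$. Put

$$L(M)=\sum_{(a,b)\in M}(b-a),\qquad \tau(M)=\sum_{(a,b)\in M}a\,(b-a).$$

Then $L(M)$ is the number of letters of $C_M$, and $\tau(M)$ is the sum over these letters of the index of their sweep.

**Lemma 4.** *Let $M=M_1+\dots+M_k$ be a multiset sum of antichains. Let $x$ and $y$ be the matrices whose $j$-th rows mark the left and the right endpoints, respectively, of the arcs of $M_j$.*

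1. *If $M'\ne M$, $L(M')\le L(M)$ and $\langle y|C_{M'}|x\rangle\ne0$, then $L(M')=L(M)$ and $\tau(M')<\tau(M)$.*
2. *The entry $\langle y|C_M|x\rangle$ is a power of $v$ times $\prod_{a\le i}[m(a,i)]!$, and it is nonzero.*

*Proof.* Consider a history from $x$ to $y$ for a word $C_{M'}$ with $L(M')\le L(M)$. Particles in one row cannot pass each other. So for each $(a,b)\in M_j$, the particle starting at $a$ in row $j$ ends at $b$. This takes at least $L(M)$ moves in all. Hence $L(M')=L(M)$, and every letter moves a particle one step to the right.

The first move of a particle starting at $a$ needs the letter $C_a$, which does not occur before sweep $a$. So all its $b-a$ moves take place in sweeps of index at most $a$. Summing over the particles gives $\tau(M')\le\tau(M)$.

Equality means that every particle makes all its moves in the sweep indexed by its starting column. Counting the letters $C_i$ in sweep $a$ then gives $m'(a,i)=m(a,i)$, so $M'=M$. This proves part 1.

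Now take $M'=M$, so that equality holds in every history. Write $m=m(a,i)$. The factor $C_i^m$ of sweep $a$ must move exactly the $m$ particles that start at $a$ and end beyond gap $i$. They lie in different rows, so $m\le k$. None of them is blocked, because the particles to its right have already reached their endpoints, which lie beyond its own. The only freedom is the order of these $m$ moves.

By (1), the rows that stay fixed during this factor contribute a power of $v$ independent of the order. Two moving rows $j'<j$ contribute $v$ if row $j$ moves first, and $v^{-1}$ otherwise. The sum over all orders is therefore a power of $v$ times

$$\sum_{\sigma\in\mathfrak S_m}v^{2\operatorname{inv}(\sigma)-\binom m2}=[m]!,$$

which is nonzero by (H). ∎

## 4. Proof of Theorem A

Let $\mathcal A$ be the algebra generated by the $C_i$.

### Fans

A *fan* is a sequence $P_1\ge\dots\ge P_k$ of Dyck paths of length $2n$, viewed as height functions.

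Dyck paths correspond bijectively to order ideals of arcs, by

$$I(P)=\{(a,b):P(a+b-1)>b-a\}.$$

This is the usual description of a path by the cells below it, the arc $(a,b)$ being the cell centred at $(a+b-1,\,b-a)$. So a fan is a chain of ideals $I_1\supseteq\dots\supseteq I_k$.

Let $M_j$ be the antichain of maximal elements of $I_j$, and put $M=M_1+\dots+M_k$. The multiset $M$ determines the fan: its maximal elements form $M_1$, and we can remove one copy of each and repeat. Let $\mathcal M$ be the set of multisets obtained from fans.

Joining one walk to the reverse of another, (F1) shows that $\dim\operatorname{End}_U(S^{\otimes n})$ is the number of dominant walks of length $2n$ from $0$ to $0$.

### Odd $N$

Dominance means $\lambda_1\ge\dots\ge\lambda_k\ge0$. So the closed walks, with their coordinates doubled, are exactly the fans, and the commutant has dimension $|\mathcal M|$.

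Suppose $\sum_{M\in\mathcal M}\gamma_MC_M=0$ is a nontrivial relation. Among the $M$ with $\gamma_M\neq0$, choose one with $L(M)$ maximal and, subject to that, with $\tau(M)$ minimal. By Lemma 4, the $(y,x)$ entry of the sum is $\gamma_M\langle y|C_M|x\rangle\ne0$, a contradiction.

Hence **the $C_M$, for $M\in\mathcal M$, form a basis of $\operatorname{End}_U(S^{\otimes n})$.** This proves (a).

For example, for $n=3$ the basis consists of the monomials $C_2^aC_1^bC_2^d$ with $a\le b\le k$ and $a+d\le k$.

### Even $N$

Dominance now means $\lambda_1\ge\dots\ge\lambda_{k-1}\ge|\lambda_k|$. A closed walk is therefore a fan together with a sign for each excursion of $P_k$ away from $0$.

For $0<i<n$, we have $P_k(2i)=0$ exactly when no arc of $M_k$ crosses gap $i$. Cut the columns into *blocks* at these gaps. There are as many blocks as excursions. So the dimension of the commutant is the number of pairs $(M,T)$, where $M\in\mathcal M$ and $T$ is a union of its blocks.

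Fix such a pair and take $x,y$ as in Lemma 4. Let $x^T,y^T$ be obtained by exchanging $0$ and $1$ in row $k$ in the columns of $T$. We claim that

$$\langle y^T|w|x^T\rangle=\langle y|w|x\rangle\quad\text{for every word $w$ with at most $L(M)$ letters.}\tag3$$

In row $j$, the numbers of particles of $x$ and of $y$ to the left of gap $i$ differ by the number of arcs of $M_j$ crossing that gap. In row $k$ this difference is zero between blocks, so passing to $x^T,y^T$ changes each difference by at most a sign. The absolute values of the differences add up to $L(M)$. Thus, for either pair of matrices, no letter is left over to move a particle of row $k$ between blocks.

Exchanging $0$ and $1$ in row $k$ on $T$ therefore matches the two sets of histories. It preserves their weights, because $c=0$ and so $D_{k,i}$ does not occur in (1). This proves (3).

Let $\Pi_{M,T}$ be the projection onto the joint eigenspace of $F_1,\dots,F_n$ containing $x^T$. It is a polynomial in the $F_i$. It kills $x^{T'}$ for $T'\neq T$, since the column parities differ.

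Given a nontrivial relation $\sum\gamma_{M,T}\,C_M\Pi_{M,T}=0$, choose $(M,T)$ with $\gamma_{M,T}\ne0$ and with $M$ extremal as before. By (3) and Lemma 4, the $(y^T,x^T)$ entry of the sum is $\gamma_{M,T}\langle y|C_M|x\rangle\neq0$, a contradiction. Hence **the $C_M\Pi_{M,T}$ form a basis of $\operatorname{End}_U(S^{\otimes n})$.**

By Lemma 3, $\mathcal A$ contains every $F_iF_{i+1}$, so this basis lies in $\mathcal A+\mathcal AF_1$. The operator $t^{\otimes n}$ commutes with $\mathcal A$ and anticommutes with $F_1$. Therefore

$$\operatorname{End}_U(S^{\otimes n})=\mathcal A\oplus\mathcal AF_1,\qquad \operatorname{End}_{U\rtimes\mathbb Z/2}(S^{\otimes n})=\mathcal A.\tag4$$

This proves (b) and (c). Since $(C_i')^2=C_i^2$, Lemma 3 shows that the $C'_i$ also generate $\mathcal A$.

### Fusion categories

The endomorphism algebra of $S^{\otimes n}$ in the fusion category is the quotient of its endomorphism algebra as a tilting module by the negligible morphisms [AP]. Surjectivity and generation pass to this quotient. ∎

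## 5. Proof of Theorem B

By Theorem A and (F1), each image is the commutant of a semisimple module. It is therefore semisimple, with one simple module for each isotypic component of $S^{\otimes n}$. For (a) and (b) we show that all these modules are on the stated list, and that the list is no longer than the number of components.

**The modules are on the list.** By Lemma 3, the eigenvalues of each $B_i$ are among the $\theta_j$ with $|j|\le k$. For odd $N$ we have $\theta_{-1-j}=\theta_j$, so we may take $0\le j\le k$. This settles $n=2$.

Put $\kappa(\theta)=2+(v-v^{-1})^2\theta^2$. Then

$$\kappa(\theta_j)=-(v^{2j+1}+v^{-2j-1})\quad(N\text{ odd}),\qquad \kappa(\theta_j)=v^{2j}+v^{-2j}\quad(N\text{ even}).\tag5$$

On the eigenvalues in (F2), $\kappa$ takes the value $\pm(v^{2\mu_1}+v^{-2\mu_1})$, with the plus sign exactly in the classical case. The numbers $\pm(v^m+v^{-m})$, for integers $m\ge0$, are pairwise distinct. So for $n\ge3$ a simple $\mathcal A$-module is nonclassical with $\mu_1\le k+\frac12$ if $N$ is odd. It is classical with $\mu_1$ an integer at most $k$ if $N$ is even.

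**The components of $S^{\otimes n}$.** A dominant $\lambda$ with $\lambda_k\ge0$ occurs exactly when all its entries lie in $\{\frac n2,\frac n2-1,\dots,\frac n2-r\}$. Necessity is clear. For sufficiency, use the walk whose $j$-th coordinate at time $s$ is $\min(\frac s2,\ \lambda_j+\frac{n-s}2)$. There are $\binom{k+r}r$ such weights.

**(a)** There are $\binom{k+r}{r}$ nonclassical highest weights with $\mu_1\le k+\frac12$. By (5), the numbers $\theta_0^2,\dots,\theta_k^2$ are distinct and nonzero, so the set $\{\theta_0,\dots,\theta_k\}$ is disjoint from its negative. Hence at most one of the $2^{n-1}$ modules of a given highest weight is on the list. The list has at most $\binom{k+r}r$ members, so all of them occur.

**(b)** For $U\rtimes\mathbb Z/2$, a weight with $\lambda_k>0$ and its mirror image $(\lambda_1,\dots,-\lambda_k)$ together give one component. If $\lambda_k=0$, then $V_\lambda$ has two extensions, differing by the sign of $t$. Both occur, because $F_1$ anticommutes with $t^{\otimes n}$. The number of components is therefore

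$$\binom{k+r}r\quad(n\text{ odd}),\qquad\quad\binom{k+r}r+\binom{k+r-1}r\quad(n\text{ even}).$$

The list has the same size. It has $\binom{k+r}r$ members with $\mu_r\ge0$ and, for even $n$, another $\binom{k+r-1}r$ with $\mu_r<0$. So all of them occur.

The same proof applies to $U'_q\mathfrak{so}_n$ and the $C_i'$, whose eigenvalues are also among the $\theta_j$ with $|j|\le k$. It applies at $q=1$ too. There $U'_1\mathfrak{so}_n=U(\mathfrak{so}_n)$ [IK, §2], and $B_1$ has the eigenvalue $\mu_1$ on the module of highest weight $\mu$.

**(c)** Let $J$ be the kernel of the map in (b). By (4), the kernel of the map in (c) is $J\oplus JF$. So a simple module factors through the image exactly when $J$ kills it, that is, when its restriction is a sum of modules from (b).

At $q=1$, identify $F$ with $\operatorname{diag}(-1,1,\dots,1)\in O(n)$. The modules just described are then the irreducible $O(n)$-modules whose $SO(n)$-constituents have $|\mu_1|\le k$. They are labelled by the Young diagrams with at most $n$ boxes in the first two columns and at most $k$ boxes in the first row.

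It remains to see that the modules at $q$ specialize to those at $1$. In both cases they are the spaces $W_\lambda(q)$ of highest weight vectors of weight $\lambda$ in $S^{\otimes n}$, of dimension $w_\lambda$.

Treat $q$ as a variable and form the joint kernel of the $e_j$ on the $\lambda$-weight space over the principal ideal domain $\mathbb C[q^{\pm1}]$. This kernel is a free direct summand of rank $w_\lambda$, stable under the $C'_i$ and $F_1$. At $q=1$, and at every $q$ that is not a root of unity, its specialization lies in $W_\lambda(q)$ and has the same dimension. So it equals $W_\lambda(q)$, and $W_\lambda(q)$ specializes to $W_\lambda(1)$. ∎
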